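# Maximum antirectangles in simple orthogonal polygons: hardness and an approximation scheme

Claude

*Autonomous unpublished manuscript*

## Abstract

An antirectangle in an orthogonal polygon is a set of points no two of which lie in a common axis-parallel rectangle inside the polygon. We show that finding a largest antirectangle is NP-hard for polygons without holes, and that for these polygons the problem has a polynomial time approximation scheme. The best approximation ratio known before was $\frac12$.

We work in the pixelation graph, which Győri and Mezei used to compare mobile and stationary guards. This graph may be dense, but the way its nodes attach to the walls of the polygon is planar. After a small fraction of the nodes is discarded, the rest can be split recursively so that only logarithmically many kinds of pixels interact across each split.

## 1 Introduction

### 1.1 Origins and summary of the new results

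Let $\theta(D)$ be the least number of axis-parallel rectangles whose union is the rectilinear domain $D$. A natural lower bound on $\theta(D)$ is the size $\alpha(D)$ of a largest **antirectangle**, that is, a set of points of $D$ no two of which lie in a common rectangle inside $D$. In art gallery terms, $\alpha(D)$ people can hide from each other in $D$ if they have rectangular vision.

As recorded by Chaiken, Kleitman, Saks and Shearer [4], Chvátal asked whether $\theta=\alpha$ always holds. Szemerédi found a counterexample, and Chung found one without holes. Equality does hold under a convexity assumption.

**Theorem 1** (Győri [12]). *If every vertical line meets $D$ in a connected set, then $\theta(D)=\alpha(D)$.*

Franzblau and Kleitman [7] gave a polynomial algorithm for this case. Without convexity, computing $\theta$ and computing $\alpha$ are separate problems. The first is known to be hard.

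**Theorem 2** (Culberson and Reckhow [5]). *Computing $\theta$ is NP-hard for simple orthogonal polygons.*

Our subject is the second problem, defined in Table 1.

| | Maximum Antirectangle problem |
|---|---|
| *Input* | A simple orthogonal polygon of $n$ vertices, bounding the domain $D$ |
| *Feasible solution* | An antirectangle $W\subset D$ |
| *Objective* | Maximize $\lvert W\rvert$ |
| *Decision version* | Given $(D,w)$, decide whether $\alpha(D)\ge w$ |

*Table 1: Definition of the problem.*

The best ratio we know of in the literature is $\frac12$. It comes from Franzblau's sweep-line heuristic [6]; see also Browne [3, Theorem 3.8]. Basu Roy [2] proved that local search is a polynomial time approximation scheme (PTAS) for covering the boundary of a simple orthogonal polygon. He also showed that for antirectangles a local optimum can be arbitrarily far from the global one. We are not aware of a hardness proof either, which leaves the following question.

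**Problem 3.** How well can Maximum Antirectangle be approximated in polynomial time in simple orthogonal polygons?

The next two theorems answer it.

**Theorem 4.** *For every $0<\varepsilon<1$, an antirectangle of at least $(1-\varepsilon)\alpha(D)$ points in an $n$-vertex simple orthogonal polygon can be found deterministically in time $2^{O(1/\varepsilon^4)}\,n^{O(1/\varepsilon^2)}$.*

**Theorem 5.** *The decision version of Maximum Antirectangle is NP-complete for simple orthogonal polygons.*

Since $\alpha(D)$ is an integer not exceeding $n$, Theorem 5 also rules out a fully polynomial scheme unless P = NP.

### 1.2 Outline

Section 2 restates the problem in the pixelation graph, following the joint work of Győri and Mezei in [14, Chapter 3], and represents this graph by chords. Theorem 4 is proved in Section 3 and Theorem 5 in Section 4. Section 5 contains remarks and open problems.

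### 1.3 Definitions and preliminaries

A **rectilinear domain** $D$ is the closed region bounded by a simple orthogonal polygon $\partial D$. If the polygon has $n$ vertices, then $\frac n2+2$ of them are convex and $\frac n2-2$ are reflex. All **rectangles** are closed, axis-parallel and non-degenerate. Two points have **$r$-vision** of each other if a rectangle inside $D$ contains both. For a graph $G$, we write $\alpha(G)$ for its independence number.

We use two results on planar graphs.

**Theorem 6** (Lipton and Tarjan [13]). *Let a planar graph on $\nu$ nodes have nonnegative node weights. In polynomial time, its nodes can be partitioned into a separator of at most $\sqrt{8\nu}$ nodes and two sides with no edge between them, so that each side has at most $\frac23$ of the total weight.*

**Theorem 7** (Garey and Johnson [10]). *Deciding whether $\alpha(G)\ge w$ is NP-complete for planar graphs of maximum degree 3.*

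## 2 Translating the problem into the language of chords

Cutting $D$ horizontally at every reflex vertex divides it into rectangles, the **horizontal slices**. Their left and right sides lie on $\partial D$. **Vertical slices** are defined in the same way. If the interiors of a vertical slice $v$ and a horizontal slice $h$ meet, we say that they **cross**, and we call $v\cap h$ the **pixel** $vh$. The slices and the pixels are the nodes and the edges of the **pixelation graph**. The pixels cover $D$.

**Definition 8.** The pixels $vh$ and $v'h'$ **conflict** if $v$ crosses $h'$ and $v'$ crosses $h$.

Thus two pixels conflict if they share a slice or lie on a common 4-cycle of the pixelation graph. The following claim is our starting point.

**Claim 9** (Győri and Mezei, see [14, Section 3.2]). *An interior point of a pixel $e$ and an interior point of a pixel $e'$ have $r$-vision of each other if and only if $e$ and $e'$ conflict.*

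**Claim 10.** *The largest size of a conflict-free set of pixels is $\alpha(D)$. The number $m$ of slices satisfies $m\le n\le 8\alpha(D)$.*

*Proof.* By Claim 9, the centers of a conflict-free set of pixels form an antirectangle. If two pixels conflict, then Claim 9 and the closedness of $D$ show that their bounding box lies in $D$. So if we assign to each point of an antirectangle a pixel containing it, we get distinct pixels with no conflict.

Each reflex vertex adds at most one slice in each direction, so $m\le 2(\frac n2-1)$. A convex vertex has one of four orientations, and some orientation occurs at least $\frac n8$ times, say lower left. Such a vertex is the lower left corner of every rectangle in $D$ that contains it. Hence these vertices form an antirectangle. ∎

We need one more property of the pixelation graph.

**Definition 11.** A **diagram** is a partition of $\{1,\dots,2m\}$ into $m$ pairs, called **chords**, each of which is declared vertical or horizontal. The elements of a chord are its **ends**. Two chords **cross** if exactly one end of the second lies between the ends of the first. We require that chords of the same direction do not cross. A pixel of the diagram is a crossing pair of chords, and conflicts are given by Definition 8.

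**Lemma 12.** *The slices of $D$ can be represented by the chords of a diagram so that two slices cross if and only if their chords cross.*

*Proof.* The axis of a horizontal slice is the segment joining the midpoints of its left and right sides. The axis of a vertical slice joins the midpoints of its top and bottom sides. The axes have $2m$ distinct ends on $\partial D$, which we number along the boundary. Apart from their ends they lie in the interior of $D$, and parallel axes are disjoint.

Suppose that $v$ and $h$ cross. The left and right sides of $h$ avoid the interior of $v$, and the top and bottom sides of $v$ avoid the interior of $h$. So $v\cap h$ has the full width of $v$ and the full height of $h$, and the two axes cross in exactly one point. If $v$ and $h$ do not cross, their axes are disjoint. Since $D$ is a topological disc, the ends of the two axes alternate along $\partial D$ in the first case and do not in the second. ∎

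| Rectilinear domain | Diagram |
|---|---|
| Slice | Chord |
| Pixel | Crossing pair of chords |
| $r$-vision | Conflict |
| Antirectangle | Conflict-free set of pixels |

*Table 2: Dictionary between the two settings.*

We prove Theorem 4 in the following stronger form.

**Theorem 4′.** *Let a diagram of $m$ chords, a set $Q$ of its pixels, and $0<\delta<1$ be given. Let $\alpha$ be the largest size of a conflict-free subset of $Q$. A conflict-free subset of $Q$ with at least $\alpha-9\delta m$ elements can be found in time $2^{O(1/\delta^4)}\,m^{O(1/\delta^2)}$.*

By Claim 10 and Lemma 12, Theorem 4 follows by taking all pixels for $Q$ and $\delta=\varepsilon/72$.

## 3 Proof of Theorem 4′

Breaking the diagram into small pieces is not enough, because pixels of different pieces may still conflict. We will arrange that each piece, at every level of the recursion, occupies few intervals of $\{1,\dots,2m\}$. The conflicts between pieces then have a short description.

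### 3.1 Chords between intervals

Let $J_1,\dots,J_r$ be pairwise disjoint intervals of $\{1,\dots,2m\}$, listed in increasing order. A chord with one end in $J_i$ and the other in $J_j$ has **type** $\{i,j\}$. It is **long** if $i\ne j$.

**Claim 13.**

1. *The long chords of one direction have at most $2r$ types.*
2. *A chord with no end in $J_i\cup J_j$ crosses all or none of the chords of type $\{i,j\}$. If $i=j$, it crosses none.*
3. *Let $x<y<x'$ be ends in $J_i$ of long chords of the same direction. If the chords at $x$ and $x'$ have type $\{i,j\}$, then so does the chord at $y$.*

*Proof.* (1) Chords of types $\{i,j\}$ and $\{i',j'\}$ with $i<i'<j<j'$ cross. Hence the types of one direction are the edges of an outerplanar graph on $r$ nodes.

(2) Moving an end within $J_i$ or $J_j$ does not change its position relative to a point outside $J_i\cup J_j$.

(3) The chord at $y$ crosses neither of the other two. So its second end lies between $x$ and $x'$, or between the second ends of the other two chords. The first case is impossible for a long chord, and in the second case the end lies in $J_j$. ∎

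### 3.2 Partitioning a planar graph along a Hamiltonian path

The next lemma accepts separators of complexity $O(\delta^{-1}\log N)$ in exchange for a small loss on each level. This trade-off goes back to the planar TSP scheme of Grigni, Koutsoupias and Papadimitriou [11]. Balancing the boundary of a piece as well as its size is a standard device; see Frederickson [9].

**Lemma 14.** *Let $\Gamma$ be a planar graph on the nodes $1,\dots,N$ that contains the path $1,2,\dots,N$, and let $0<\delta<1$. Put*
$$L=2\lceil\log_{3/2}N\rceil+2,\qquad c=\lceil 16L/\delta\rceil,\qquad N_0=(66/\delta)^2 .$$
*In polynomial time, one can construct a rooted binary tree of subsets of $V(\Gamma)$, with root $V(\Gamma)$ and depth at most $L$, such that*

1. *the two children of a set are disjoint subsets of it, with no edge of $\Gamma$ between them;*
2. *every set is a union of at most $24c$ intervals;*
3. *every leaf has at most $N_0$ elements;*
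4. *at most $\delta N$ nodes of $\Gamma$ belong to no leaf.*

*Proof.* We maintain that a set has at most $20c$ maximal intervals at even depth, and at most $24c$ at odd depth. A set of at most $N_0$ elements, possibly empty, is made a leaf.

Let $X$ be a set of $x>N_0$ elements, and let $b=\lceil x/c^2\rceil$. Cut each maximal interval of $X$ into as few **segments** of at most $b$ consecutive nodes as possible. Since $c\ge24$, the number $\nu$ of segments satisfies
$$\nu\le x/b+24c\le 2c^2 .$$
Each segment is connected in $\Gamma$, so contracting the segments of $\Gamma[X]$ gives a planar graph. Apply Theorem 6 to it with the following weights.

- At even depth, the weight of a segment is its size.
- At odd depth, the first segment of each maximal interval of $X$ has weight 1, and the other segments have weight 0.

The separator has at most $\sqrt{8\nu}\le4c$ segments. Discard their nodes, and let the two sides be the children of $X$. This gives (1).

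Consecutive segments of an interval are adjacent, so they are not on opposite sides. Therefore each maximal interval of a child starts either where a maximal interval of $X$ starts, or right after a discarded segment. If $X$ has even depth, a child has at most $20c+4c=24c$ maximal intervals. If $X$ has odd depth, it has at most $\frac23\cdot24c+4c=20c$. This proves (2).

Sizes shrink by a factor of at least $\frac32$ in any two consecutive steps. So the depth is at most $L$, and (3) holds by construction.

It remains to count the discarded nodes. If $x\le c^2$, then $b=1$ and splitting $X$ discards at most $\sqrt{8x}$ nodes. Otherwise $b\le2x/c^2$, and it discards at most $8x/c$. In both cases the loss is covered by charging
$$\frac3{\sqrt x}+\frac8c$$
to each element of $X$. A given node lies in at most $L$ split sets. Their sizes exceed $N_0$ and shrink by a factor of at least $\frac32$ every two steps. Hence the total charge of the node is at most
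$$\frac{3\cdot2}{\bigl(1-\sqrt{2/3}\bigr)\sqrt{N_0}}+\frac{8L}{c}\le\frac{33}{\sqrt{N_0}}+\frac\delta2=\delta .$$
This proves (4). ∎

### 3.3 Constructing the solution

Let $k=\lceil1/\delta\rceil$. If $m<k$, we try all subsets of $Q$. Assume from now on that $m\ge k$.

**Phase 1: partitioning.** Divide $\{1,\dots,2m\}$ into **arcs** $A_1,\dots,A_N$ of $k$ consecutive ends each, the last one possibly shorter. Then
$$N=\lceil 2m/k\rceil\le 3m/k. \tag{1}$$
Let $\Gamma$ be the graph on the arcs in which two distinct arcs are adjacent if they are consecutive or a chord joins them. This graph is planar: place the arcs on a line, draw the edges given by vertical chords above the line, and draw those given by horizontal chords below it.

Apply Lemma 14 to $\Gamma$. An arc that belongs to no leaf is called **discarded**.

**Phase 2: selecting pixels.** A pixel $vh\in Q$ is a **candidate** if

- some arc contains both an end of $v$ and an end of $h$, and
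- no end of $v$ or $h$ lies in a discarded arc.

No edge of $\Gamma$ joins two different leaves, so the four ends of a candidate lie in the arcs of a single leaf. For a set $X$ of the tree, let $Q(X)$ be the set of candidates whose ends lie in arcs of $X$. A candidate outside $Q(X)$ has no end in an arc of $X$. If $X$ has children $X_1$ and $X_2$, then $Q(X)$ is the disjoint union of $Q(X_1)$ and $Q(X_2)$.

Two elements of $Q(X)$ are **$X$-equivalent** if they conflict with exactly the same candidates outside $Q(X)$.

**Lemma 15.** *There are at most $192kc+1$ classes of $X$-equivalence.*

*Proof.* The union of the arcs of $X$ consists of $r\le24c$ intervals $J_1,\dots,J_r$. Types will refer to these intervals.

Let $vh\in Q(X)$. If $v$ or $h$ is not long, then by Claim 13(2) the pixel conflicts with no candidate outside $Q(X)$. All such pixels lie in one class. If both chords are long, then by the same claim their two types determine the class of $vh$. So it suffices to count the pairs of types that occur.

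Fix a direction and an ordered pair $(i,j)$ with $i\ne j$. Consider the ends in $J_i$ of the chords of this direction and of type $\{i,j\}$. If there are any, call the smallest interval containing them a **span**. By Claim 13(1) there are at most $4r$ spans in each direction. By Claim 13(3), spans of the same direction are pairwise disjoint.

A candidate $vh$ with long chords has an end of $v$ and an end of $h$ at distance less than $k$. These ends belong to a vertical and a horizontal span, and the two spans determine the two types. Of these spans, take the one that starts later, say at $z$. The other starts before $z$ and ends after $z-k$, so it meets $\{z-k+1,\dots,z\}$. At most $k$ disjoint spans meet this set. Thus at most $8rk\le192kc$ pairs of spans occur. ∎

**Phase 3: dynamic programming.** We find a largest conflict-free set of candidates exactly. The method is the usual one for decompositions with few neighborhood classes (compare module-width [17]).

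The **trace** in $X$ of a set $W\subseteq Q(X)$ is the set of $X$-equivalence classes that $W$ meets. For each $X$ and each trace of a conflict-free subset of $Q(X)$, we store a largest conflict-free subset with that trace.

At a leaf, we try all subsets of $Q(X)$. If $X$ has children $X_1$ and $X_2$, we form every union of a set stored at $X_1$ and a set stored at $X_2$. Among the conflict-free unions, we keep a largest one for each trace in $X$.

To see that this is correct, let $W\subseteq Q(X)$ be conflict-free. Replace $W\cap Q(X_1)$ by the stored set with the same trace in $X_1$. The size does not decrease. No conflict arises with $W\cap Q(X_2)$, by the definition of $X_1$-equivalence. The trace in $X$ does not change, since $X_1$-equivalent pixels are $X$-equivalent. After the same replacement in $X_2$, we have one of the unions that the algorithm examines.

The output is a largest set stored at the root.

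### 3.4 Estimating the size and the running time

Let $W\subseteq Q$ be conflict-free with $|W|=\alpha$. A pixel $vh\in W$ may fail to be a candidate for two reasons.

**Case 1: no arc contains ends of both $v$ and $h$.** Apply Claim 13 with the arcs as the intervals. By part (2), $v$ is long. Suppose that $v'h'\in W$ is another pixel of this case and that $v'$ has the same type as $v$. Neither $h$ nor $h'$ has an end in the two arcs joined by $v$ and $v'$. By part (2), $h$ crosses $v'$ and $h'$ crosses $v$, which is a conflict. So by part (1), at most $2N$ pixels of $W$ fall into this case.

**Case 2: an end of $v$ or $h$ lies in a discarded arc.** The discarded arcs contain at most $\delta Nk$ ends, and each chord belongs to at most one pixel of $W$. So at most $\delta Nk$ pixels of $W$ fall into this case.

By (1), the output has size at least
$$\alpha-2N-\delta Nk\ \ge\ \alpha-\frac{6m}{k}-3\delta m\ \ge\ \alpha-9\delta m .$$

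The tree has $O(NL)$ sets. A leaf has at most $k^2N_0=O(\delta^{-4})$ candidates. By Lemma 15, every set has at most $2^{192kc+1}=m^{O(1/\delta^2)}$ traces, and all other computations take polynomial time. This completes the proof of Theorem 4′, and hence of Theorem 4. ∎

## 4 Proof of Theorem 5

The problem is in NP by Claim 10. We reduce from the problem in Theorem 7. As in the reduction of Culberson and Reckhow [5], information travels along thin beams that cross in open space. Our beams run in parallel through a spiral.

### 4.1 Spiral galleries

Fix integers $K\ge2$ and $T\ge1$. Take an axis-parallel polygonal path with $T+1$ sides, of lengths $2K,4K,6K,\dots$, that always turns left. Center a $K\times K$ square at each turning point, and call these squares **junctions** $1,\dots,T$.

Along the sides of the path lay rectangles of width $K$, the **corridors** $0,\dots,T$. Corridor $t$ leads from junction $t$ to junction $t+1$, except that the first and the last corridor are dead ends. Successive windings of the path are $4K$ apart, so they do not touch.

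Divide each corridor lengthwise into $K$ unit strips, numbered $1,\dots,K$ from the outer wall. The unit square of junction $t$ in line with strip $a$ of corridor $t-1$ and strip $b$ of corridor $t$ is its **cell** $(a,b)$.

A **single block** is a set $\{(a,b)\}$ of one cell, and a **double block** is a set $\{a,a+1\}\times\{b,b+1\}$ of four cells. In both cases we require $a,b\ge2$. Choose at least one block in each junction, subject to the following condition.

> (∗) Of any two blocks in a junction, one has all its first coordinates smaller, and all its second coordinates larger, than those of the other.

Let $F_t$ be the set of cells of junction $t$ that are coordinatewise at least as large as some cell of a block. The **cap** of the double block $\{a,a+1\}\times\{b,b+1\}$ is the square of side $\frac43$ obtained from the cell $(a,b)$ by moving its two outer sides outwards by $\frac13$.

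Let $D$ be the union of the corridors, the sets $F_t$, and the caps. Each $F_t$ is a staircase joining two corridors. By (∗), none of the cells
$$(a-1,b+1),\quad(a-1,b),\quad(a-1,b-1),\quad(a,b-1),\quad(a+1,b-1)$$
around a cap belongs to $F_t$. So the protruding part of the cap touches the rest of $D$ only along two sides of the cell $(a,b)$. Hence $D$ is bounded by a simple orthogonal polygon.

```
                        corridor t
                    b = 5 4 3 2 1
                 a = 5  o o o s .
 corridor t-1        4  o o y . .
    ---->            3  o x c . .
                     2  s . . . .
                     1  . . . . .
```

*Figure 1: A junction with two single blocks (s) and a double block. The cap covers the cell c. The other cells of $F_t$ are marked x, y and o.*

The **tokens** of a block are the cells listed in Table 3. Each token has a set of incoming strips and a set of outgoing strips.

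| Block | Token | Incoming | Outgoing |
|---|---|---|---|
| single | $(a,b)$ | $\{a\}$ | $\{b\}$ |
| double | $x=(a,b+1)$ | $\{a\}$ | $\{b,b+1\}$ |
| double | $y=(a+1,b)$ | $\{a,a+1\}$ | $\{b\}$ |

*Table 3: Tokens.*

The nodes of the **token graph** $H$ are the tokens. The two tokens of a double block are adjacent. A token of junction $t$ is adjacent to a token of junction $t+1$ if the outgoing set of the first meets the incoming set of the second. There are no other edges.

**Lemma 16.** *If there are $d$ double blocks, then $\alpha(D)=\alpha(H)+(T+1)+d$.*

*Proof.* Each corridor and each cap has a **private point**: a point such that every rectangle of $D$ containing it lies inside that corridor or cap. For a corridor, take the center of strip 1, since this strip does not continue into a junction. For a cap, take its outer corner.

An antirectangle has at most one point in each of these $T+1+d$ rectangles. Conversely, all the private points can be added to any antirectangle that avoids these rectangles. So it remains to show that a largest antirectangle outside the corridors and caps has $\alpha(H)$ points. Every point outside them lies in a cell of some $F_t$ that is not covered by a cap.

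Extend each strip into the adjacent junctions as far as the cells of the sets $F_t$ allow. Each cell then lies on one horizontal and one vertical extended strip. Say that two cells conflict if the horizontal strip of each crosses the vertical strip of the other.

If two cells conflict, the boundary of their bounding box lies in $D$. Since $D$ is simply connected, so does the whole box. If they do not conflict, their centers have no $r$-vision of each other, because a cap lengthens a strip by only $\frac13$. Only strips of consecutive corridors cross, so the conflicts are as follows.

- (i) Cells $(a,b),(a',b')\in F_t$ conflict if and only if $(a,b')\in F_t$ and $(a',b)\in F_t$.
- (ii) Cells $(a,b)\in F_t$ and $(b',e)\in F_{t+1}$ conflict if and only if $(a,b')\in F_t$ and $(b,e)\in F_{t+1}$.
- (iii) Cells of junctions that are further apart never conflict.

Each $F_t$ is closed under increasing a coordinate. Hence decreasing the coordinates of a cell within $F_t$ creates no new conflict. Every cell that is not covered by a cap is coordinatewise at least some token. Therefore a largest conflict-free set of such cells can be chosen to consist of tokens.

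It remains to check that the conflicts among tokens are the edges of $H$. Let $(a,b)$ be a token, and let $\beta$ be the least second coordinate in its block. By (∗), we have $(a,b')\in F_t$ exactly when $b'\ge\beta$. So by (i), two tokens of a junction conflict exactly when they belong to the same block.

Now let $(b',e)$ be a token of the next junction, and let $\beta'$ be the least first coordinate in its block. Condition (ii) says that $b'\ge\beta$ and $b\ge\beta'$. This means that the intervals $[\beta,b]$ and $[\beta',b']$ meet, and these are the outgoing and incoming sets of Table 3. ∎

### 4.2 Encoding a planar graph

We use two elementary facts. Deleting a node of degree 1 together with its neighbor decreases the independence number by exactly 1. Subdividing an edge twice increases it by exactly 1 (Poljak [16]).

Let $G$ be a planar graph of maximum degree 3. Compute a plane straight-line drawing of $G$ in which the nodes have distinct horizontal coordinates. Add an isolated edge above the drawing that extends beyond it on both sides. This increases $\alpha(G)$ by 1, and we keep the name $G$.

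If three edges leave a node on the same side, reroute the uppermost one near the node. Let it leave on the other side and turn back at a new node of degree 2. We obtain a plane drawing of a subdivision $G'$ of $G$ in which every edge is monotone from left to right, and every node has at most two edges on each side. Let $u_1,\dots,u_p$ be the nodes of $G'$ from left to right.

**Edges.** For convenience, number the junctions $6,7,\dots,6p$. The node $u_i$ will be represented in junction $6i$. An edge $u_iu_j$ with $i<j$ receives one strip in every corridor between junctions $6i$ and $6j$. In every junction strictly between these two, it receives the single block determined by its two strips.

Within a corridor, the strips follow the vertical order of the edges in the drawing. We read this order downwards and upwards in alternate corridors, which is what (∗) requires.

**Nodes.** The block of $u_i$ is placed at the position of $u_i$ in the vertical order. If the block needs a strip that no edge supplies, we insert a new strip at that position. Unless stated otherwise, the new strip is **idle**: it belongs to no block at its other end. There are three cases.

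1. *The node $u_i$ has at most one edge on each side.* Use a single block. Its token represents $u_i$.

2. *The node $u_i$ has two edges on the left.* Use a double block whose incoming strips $a$ and $a+1$ belong to these edges. Give the outgoing strip $b$ to the edge on the right, if there is one. Let strip $b+1$ lead to a new single block of junction $6i+1$, whose outgoing strip is idle.

   The token of the new block is adjacent only to $x$. We call these two tokens a **pendant pair**. Once the pair is deleted, $y$ has exactly one neighbor along each edge of $u_i$, and it represents $u_i$.

3. *The node $u_i$ has two edges on the right.* This is symmetric to case 2. The outgoing strips $b$ and $b+1$ belong to the two edges, and the incoming strip $a$ belongs to the edge on the left, if there is one. Strip $a+1$ comes from a new single block of junction $6i-1$, whose incoming strip is idle. Its token forms a pendant pair with $y$, and $x$ represents $u_i$.

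After the pendant pairs are deleted, the token graph is a subdivision of $G'$, and hence of $G$.

**Parity.** Suppose that an edge of $G$ has been subdivided an odd number of times. Its path passes through a single block in some junction $t\equiv3\pmod 6$. Replace this block by a double block, and let the path use the strips $a+1$ and $b+1$. The strips $a$ and $b$ are new and idle. By Table 3, the preceding token is adjacent to $y$ but not to $x$, and the following token is adjacent to $x$ but not to $y$. So the path gains exactly one node.

In each corridor, new strips are inserted for the blocks at only one of its two ends. Hence the insertions can be made so that the strips of each double block are consecutive and (∗) holds. The extra edge guarantees that every junction has a block. Finally, pad each corridor with at least one unused strip on its outer side, so that all corridors have the same width $K$.

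### 4.3 Summing up

Both $K$ and $T$ are $O(|V(G)|)$, so $D$ is constructed in polynomial time. Let $\ell$ be the number of pendant pairs. Deleting them from $H$ leaves a subdivision of $G$ with an even number of new nodes on every edge, say $2s$ new nodes in total. By Lemma 16 and the two facts above,
$$\alpha(D)=\alpha(G)+s+\ell+(T+1)+d .$$
Every term on the right except $\alpha(G)$ is known from the construction. Theorem 5 now follows from Theorem 7. ∎

## 5 Remarks

The pixelation graph is chordal bipartite [14]. Müller [15] proved that the corresponding matching problem is NP-complete on chordal bipartite graphs. That result does not give Theorem 5, since not every such graph comes from a polygon.

Lemma 12 says that the pixelation graph is also a bipartite circle graph. The connection of this class with planar graphs is due to de Fraysseix [8]. Theorem 4′ holds for the whole class, given a chord representation. Abu-Affash, Carmi and Mitchell [1] recently obtained NP-hardness and a PTAS for domination in this class. Their scheme uses local search, which fails for antirectangles by [2].

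Two questions remain open. First, the exponent in Theorem 4 depends on $\varepsilon$ because of the logarithm in Lemma 14.

**Problem 17.** Does Maximum Antirectangle in simple orthogonal polygons have an approximation scheme running in time $f(\varepsilon)\,n^{O(1)}$?

Second, the error in Theorem 4′ is additive. It yields a PTAS because $\alpha(D)\ge n/8$, and no such bound is available when the points must come from a prescribed set.

**Problem 18.** Is there a PTAS for finding a maximum weight antirectangle among given weighted points of a simple orthogonal polygon?
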